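\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\def\l{\lambda}
\def\Th{\Theta}
\def\L{\mathcal{L}}
\def\C{\mathbb{C}}
\def\CP{\mathbb{CP}^1}
\def\B{\mathbf{B}}
\def\pb{\mathbf{p}}
\def\qb{\mathbf{q}}
\def\p{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\res}{res}

\begin{document}

\begin{center}
{\LARGE Quasi-permutation monodromies and Liouville's theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

We give a short proof of Korotkin's solution \cite{K1} of the $N\times N$ Riemann-Hilbert (RH) problems attached to a branched covering $\l:\L\to\CP$ of degree $N$, with any genus and any ramification. The solution is
\begin{equation}\label{psi}
\Psi(\l)_{kj}=S(\l^{(j)},\l_0^{(k)})\,\frac{\l-\l_0}{\sqrt{d\l}\sqrt{d\l_0}}\;,\qquad
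S(P,Q)=\frac{\Th(U(P)-U(Q))}{\Th(0)\,E(P,Q)}\;.
\end{equation}
Here $\l^{(1)},\dots,\l^{(N)}$ are the points over $\l$, $U$ is the Abel map, $E$ is the prime form, and $\Th$ is the theta-function with characteristics $\pb,\qb\in\C^g$. The kernel $S$ is the Szeg\"o kernel. The theorem says that, if $\Th(0)\ne0$, then $\Psi$ has determinant $1$ and quasi-permutation monodromies. It also says that a more general formula, containing $N$ auxiliary divisors, always gives this same matrix.

The case $N=2$ is due to Kitaev and Korotkin \cite{KK} and to Deift, Its, Kapaev and Zhou \cite{DIKZ}. For general $N$ the work lies in controlling the determinant. In \cite{K1} this is done by a count of zeros and two determinantal identities for theta-functions, one of them Fay's. The sequels \cite{K2,K3}, which allow a wider class of monodromies, also rest on Fay's identities. Bertola and Gekhtman \cite{BG} invert matrices of this kind using the Riemann-Roch theorem and a dual system of sections; see also \cite{BE}.

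Our proof uses none of these tools. A holomorphic spinor divided by $\sqrt{d\l}$ grows no faster than $|\l-\l_m|^{-1/2}$ at a branch value $\l_m$. The monodromy there has exponents in $(-\frac12,\frac12)$ with sum zero. These two facts and Liouville's theorem force the determinant of \emph{any} $N$ vector solutions to be constant. That one statement gives unimodularity, uniqueness and independence of the divisors. About $\Th$ and $E$ we need only their multipliers and the zero of $E$. The whole proof consists of Lemma \ref{det}, Corollary \ref{uniq}, Lemma \ref{rows} and the few lines after Theorem \ref{main}.

The ingredients are classical. Liouville's theorem is the usual way to treat determinants in RH problems \cite{Deift}. Applied to entrywise bounds it suffices here only when a single simple branch point lies over each $\l_m$; diagonalizing the local monodromy first removes this restriction. Spinors divided by $\sqrt{d\l}$ appear in \cite{K1,BM}, and geometrically the construction is a direct image of a connection, as in \cite{BiM}.

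The same method gives the formula $\tau=f\,\Th(0)$ for the $\tau$-function, stated in \cite{K1} and proved in \cite{K2,K3}, and the description of the Malgrange divisor. We include these in Section \ref{sectau}, again without Fay's identities. We do not discuss the conjecture of \cite{K1} on Cauchy-Riemann determinants.

\section{Riemann-Hilbert problem and Schlesinger system}

Fix distinct points $\l_1,\dots,\l_n\in\C$ and a point $\l_0$ of $X=\CP\setminus\{\l_1,\dots,\l_n\}$. Let $l_1,\dots,l_n$ be standard generators of $\pi_1(X,\l_0)$, with $l_m$ going once counterclockwise around $\l_m$. Let $M_1,\dots,M_n$ be $N\times N$ matrices such that
\begin{equation}\label{exp}
M_m=C_m^{-1}e^{2\pi iT_m}C_m\;,\qquad \tr T_m=0\;,
\end{equation}
where $T_m$ is diagonal with entries in $(-\frac12,\frac12)$.

A row vector $y(\l)$, holomorphic near $\l_0$, is called \emph{admissible} if
\begin{itemize}
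\item[-] it continues analytically along every path in $X$, and its continuation along $l_m$ is $yM_m$;
\item[-] $y=O(|\l-\l_m|^{-1/2})$ as $\l\to\l_m$ in any sector of finite opening.
\end{itemize}
The \emph{RH problem} is to find an $N\times N$ matrix $\Psi$ with admissible rows and $\Psi(\l_0)=I$. Near $\l_m$ we always use the branch reached along $l_m$.

\begin{lemma}\label{det}
Let $Y$ be an $N\times N$ matrix with admissible rows. Then
\begin{equation}\label{loc}
Y(\l)=G_m(\l)\,(\l-\l_m)^{T_m}C_m
\end{equation}
with $G_m$ holomorphic at $\l_m$, and $\det Y$ is constant.
\end{lemma}
{\it Proof.} By (\ref{exp}), the matrix $G_m=YC_m^{-1}(\l-\l_m)^{-T_m}$ is single-valued near $\l_m$. The entries of $T_m$ are less than $\frac12$, so $G_m=o(|\l-\l_m|^{-1})$ and the singularity is removable. Since $\tr T_m=0$, the function $\det Y$ is single-valued on $X$ and equals $\det G_m\det C_m$ near $\l_m$. So it is holomorphic on $\CP$, hence constant. $\Box$

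\begin{corollary}\label{uniq}
If $\Psi$ solves the RH problem, then $\det\Psi=1$, and every admissible row satisfies
\begin{equation}\label{span}
y(\l)=y(\l_0)\Psi(\l)\;.
\end{equation}
In particular, the solution is unique.
\end{corollary}
{\it Proof.} We have $\det\Psi=\det\Psi(\l_0)=1$. By Cramer's rule, each entry of $y\Psi^{-1}$ is the determinant of $\Psi$ with one row replaced by $y$. It is therefore constant. $\Box$

\medskip
Thus a solution has the form (\ref{loc}) with $G_m$ invertible. Conversely, (\ref{loc}) implies the growth bound. So our problem is the usual one with regular singularities and monodromy data $\{M_m,T_m\}$.

We recall how the Schlesinger system arises. The matrix $A(\l)=\Psi_\l\Psi^{-1}$ is single-valued and is $O(\l^{-2})$ at infinity. Hence (\ref{loc}) gives
\[
A(\l)=\sum_m\frac{A_m}{\l-\l_m}\;,\qquad A_m=G_m(\l_m)T_mG_m(\l_m)^{-1}\;,\qquad\sum_mA_m=0\;.
\]
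Suppose that $\Psi$ depends holomorphically on $\l_1,\dots,\l_n$ while the $M_m$ stay constant, and write $\p_m=\p/\p\l_m$. We can keep $C_m$ and $T_m$ constant. Cauchy's formula on a fixed circle then shows that $G_m$ is holomorphic in all variables. By (\ref{loc}), the single-valued matrix $\p_m\Psi\,\Psi^{-1}$ has just one pole, simple, at $\l_m$, with residue $-A_m$. It vanishes at $\l_0$, so
\[
\p_m\Psi\,\Psi^{-1}=\frac{A_m}{\l_0-\l_m}-\frac{A_m}{\l-\l_m}\;.
\]
Taking the residue at $\l_k$ in the compatibility condition of the two equations for $\Psi$, and using $\sum A_k=0$, we get
\begin{equation}\label{schl}
\p_mA_k=\frac{[A_k,A_m]}{\l_k-\l_m}-\frac{[A_k,A_m]}{\l_0-\l_m}\quad(k\ne m)\;,\qquad
\p_mA_m=-\sum_{k\ne m}\p_mA_k\;.
\end{equation}
Terms containing $\l_0$ are omitted when $\l_0=\infty$. The $\tau$-function is defined, up to a constant factor, by the equations
\begin{equation}\label{taudef}
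\p_m\ln\tau=\tfrac12\res_{\l=\l_m}\tr A(\l)^2\;,
\end{equation}
which are compatible for every solution of (\ref{schl}) \cite{JMU}.

\section{Riemann-Hilbert problems associated to branched coverings}

Let $\L$ be a compact connected Riemann surface of genus $g$. Let $\l:\L\to\CP$ have degree $N$ and be unramified over $X$. Choose canonical cycles $a_s,b_s$, with $a_s\circ b_s=1$, avoiding the points over $\l_0,\dots,\l_n$. They determine a fundamental polygon, normalized holomorphic differentials $dU_s$, and the matrix $\B$ of $b$-periods. For $\pb,\qb\in\C^g$ put
\[
\Th(z)=\sum_{\nu\in\mathbb{Z}^g}\exp\{\pi i\langle\B(\nu+\pb),\nu+\pb\rangle+2\pi i\langle\nu+\pb,z+\qb\rangle\}\;.
\]
Then
\begin{equation}\label{per}
\Th(z+\mathbf{e}_s)=e^{2\pi ip_s}\Th(z)\;,\qquad
\Th(z+\B\mathbf{e}_s)=e^{-2\pi iq_s-\pi i\B_{ss}-2\pi iz_s}\Th(z)\;.
\end{equation}
Let $\Th_*$ be a theta-function with non-singular odd half-integer characteristic, and let $dW=\sum_s\p_{z_s}\Th_*(0)\,dU_s$. The prime form is
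\begin{equation}\label{prime}
E(P,Q)=\frac{\Th_*(U(P)-U(Q))}{\sqrt{dW(P)}\sqrt{dW(Q)}}\;.
\end{equation}
(For $g=0$ take $\Th=1$ and the prime form of the sphere.) We use its basic properties \cite[Chapter II]{Fay}. In the variable $P$ it is a multivalued holomorphic section of $\Delta^{-1}$, where $\Delta$ is Riemann's spinor bundle, and:
\begin{itemize}
\item[(E1)] It vanishes only when $P=Q$ on $\L$. If $x,x'$ are the values of a local parameter at nearby points $P,Q$, then $E\sqrt{dx}\sqrt{dx'}=(x-x')(1+O((x-x')^2))$.
\item[(E2)] Its multiplier is $1$ along $a_s$, and $e^{-\pi i\B_{ss}-2\pi i(U_s(P)-U_s(Q))}$ along $b_s$.
\end{itemize}

A \emph{twisted spinor} is a multivalued meromorphic section of $\Delta$ with multipliers $e^{2\pi ip_s}$ along $a_s$ and $e^{-2\pi iq_s}$ along $b_s$. Its values are taken in the fundamental polygon. If $\Th(0)\neq0$, then (\ref{per}), (E1) and (E2) show that $S(\cdot,Q)$ is a twisted spinor with just one pole, simple, at $Q$.

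Over $X$, the root $\sqrt{d\l}$ is a section of $\Delta$ defined up to sign. It has no zeros there, and has simple poles over $\infty$. Its sign changes define a homomorphism $H_1(\l^{-1}(X))\to\{\pm1\}$. By Poincar\'e duality, this is the parity of the intersection index with a system $\Gamma$ of closed contours and arcs ending over the points $\l_m$. Take $\Gamma$ to avoid the points $\l_0^{(k)}$, and fix a branch of $\sqrt{d\l}$ off $\Gamma$ which changes sign across $\Gamma$.

Let $l_m^{(k)}$ be the lift of $l_m$ starting at $\l_0^{(k)}$, and let $\l_0^{(k')}$ be its endpoint. Define $M_m$ to be the quasi-permutation matrix whose only non-zero entry in column $k$ is
\begin{equation}\label{M}
(M_m)_{k'k}=\exp\Big\{\pi i\,(l_m^{(k)}\circ\Gamma)+2\pi i\sum_{s=1}^g\big[(l_m^{(k)}\circ a_s)\,q_s+(l_m^{(k)}\circ b_s)\,p_s\big]\Big\}\;.
\end{equation}
Let $V$ be the space of twisted spinors with at most simple poles over $\infty$ and no other poles. For $\sigma\in V$ and $\l$ near $\l_0$ put
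\[
y_\sigma(\l)=\Big(\frac{\sigma}{\sqrt{d\l}}(\l^{(1)}),\dots,\frac{\sigma}{\sqrt{d\l}}(\l^{(N)})\Big)\;.
\]

\begin{lemma}\label{rows}
The matrices (\ref{M}) have the form (\ref{exp}). A point over $\l_m$ at which $e\ge1$ sheets meet contributes to $T_m$ the entries
\begin{equation}\label{t}
\frac{1-e}{2e}\;,\ \frac{3-e}{2e}\;,\ \dots\;,\ \frac{e-1}{2e}\;.
\end{equation}
For every $\sigma\in V$ the row $y_\sigma$ is admissible.
\end{lemma}
{\it Proof.} The poles over $\infty$ cancel in $\sigma/\sqrt{d\l}$, so $y_\sigma$ continues along all paths in $X$. Closed up inside the polygon, $l_m^{(k)}$ is homologous to $\sum_s[(l_m^{(k)}\circ b_s)a_s-(l_m^{(k)}\circ a_s)b_s]$. Hence (\ref{M}) is the factor acquired by $\sigma/\sqrt{d\l}$ along $l_m^{(k)}$, and $y_\sigma$ continues along $l_m$ to $y_\sigma M_m$.

At a point where $e$ sheets meet, write $\l-\l_m=x^e$. Then
\[
\sqrt{d\l}=\sqrt e\;x^{(e-1)/2}\sqrt{dx}\;,
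\]
so $\sigma/\sqrt{d\l}=O(|x|^{-(e-1)/2})=O(|\l-\l_m|^{-1/2})$. These $e$ sheets form a cyclic block of $M_m$. The product of its non-zero entries is the factor acquired in one turn around $x=0$, which is $(-1)^{e-1}$. So the block has characteristic polynomial $\zeta^e-(-1)^{e-1}$. The roots are simple and equal $e^{2\pi it}$, with $t$ running through (\ref{t}). These numbers lie in $(-\frac12,\frac12)$ and sum to zero. $\Box$

\section{Solution in terms of the Szeg\"o kernel}

The general formula of \cite{K1} involves a point $\mu\in\C$ and $N$ positive divisors $D_k=\sum_{j=1}^{N-1}D_k^j$. List the points $\mu^{(j)}$ over $\mu$ with multiplicities, and put $c=\sum_jU(\mu^{(j)})$. Define
\[
\varphi_k(P)=\frac{\Th(U(P)+U(D_k)-c)\prod_{j=1}^{N-1}E(P,D_k^j)}{\prod_{j=1}^NE(P,\mu^{(j)})}\;,\qquad
\Phi(\l)_{kj}=\frac{\l-\mu}{\sqrt{d\l}}\,\varphi_k(\l^{(j)})\;.
\]
For each of the fixed points $D_k^j$, $\mu^{(j)}$, the same lift to the universal cover is used in $U$ and in $E$. Half-differentials at these points only multiply rows of $\Phi$ by constants, and we trivialize them arbitrarily.

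\begin{theorem}[Korotkin]\label{main}
Let $\Th(0)\ne0$ and $\l_0\neq\infty$.

{\rm(a)} The matrix (\ref{psi}) is the unique solution of the RH problem with monodromies (\ref{M}). It is holomorphic on the universal cover of $X$, satisfies $\Psi(\l_0)=I$ and $\det\Psi=1$, and has regular singularities at the points $\l_m$ with exponents (\ref{t}).

{\rm(b)} For all $\mu$ and $D_k$ we have $\Phi(\l)=\Phi(\l_0)\Psi(\l)$. The matrix $\Phi(\l_0)$ is invertible exactly when $\varphi_1,\dots,\varphi_N$ are linearly independent, and then
\begin{equation}\label{gen}
\left[\frac{\det\Phi(\l_0)}{\det\Phi(\l)}\right]^{1/N}\Phi(\l_0)^{-1}\Phi(\l)=\Psi(\l)\;,
\end{equation}
the root being taken equal to $1$ at $\l_0$. So the left side solves the RH problem and does not depend on $\mu$ or the $D_k$.
\end{theorem}
{\it Proof.} (a) Row $k$ of (\ref{psi}) is $y_\sigma$ for $\sigma=(\l-\l_0)S(\cdot,\l_0^{(k)})/\sqrt{d\l_0}\in V$. It is admissible by Lemma \ref{rows}. At $\l_0^{(j)}$ the function $\sigma/\sqrt{d\l}$ vanishes for $j\neq k$, and equals $1$ for $j=k$ by (E1). Thus $\Psi$ solves the RH problem. Lemma \ref{det} and Corollary \ref{uniq} give the rest.

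(b) By (\ref{per}) and (E2), $\varphi_k$ is a twisted spinor: along $b_s$ the terms containing $\B_{ss}$, $U_s(P)$, $U_s(D_k)$ and $c_s$ all cancel. Its poles are removed by the factor $\l-\mu$, so $(\l-\mu)\varphi_k\in V$. The rows of $\Phi$ are therefore admissible, and (\ref{span}) gives $\Phi=\Phi(\l_0)\Psi$. As $\sigma\mapsto y_\sigma$ is injective, the $\varphi_k$ are independent exactly when $\Phi(\l_0)$ is invertible. Finally, $\det\Phi$ is constant, so the scalar factor in (\ref{gen}) is $1$. $\Box$

\begin{remark}\rm
Independence of the $\varphi_k$ is implicit in \cite{K1}, since otherwise (\ref{gen}) has no meaning. It fails if $D_1=D_2$. It holds for $\mu=\l_0$ and $D_k=\sum_{j\ne k}\l_0^{(j)}$, where $\varphi_k$ is proportional to $S(\cdot,\l_0^{(k)})$, and hence for generic choices. Also, \cite{K1} displays the transpose of (\ref{M}); our order of indices corresponds to $\Psi\mapsto\Psi M_m$.
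\end{remark}

\begin{corollary}\label{inf}
Theorem \ref{main} holds for $\l_0=\infty$, with (\ref{psi}) replaced by
\[
\Psi(\l)_{kj}=\frac{\Th(U(\l^{(j)})-U(\infty^{(k)}))}{\Th(0)\,\Th_*(U(\l^{(j)})-U(\infty^{(k)}))}
\sqrt{\frac{dW}{d(1/\l)}(\infty^{(k)})}\,\sqrt{-\frac{dW}{d\l}(\l^{(j)})}\;.
\]
The formula is read through (\ref{prime}), which fixes the signs and resolves any $0/0$.
\end{corollary}
{\it Proof.} Put $\xi=1/\l$ and $\sqrt{d\xi}=i\xi\sqrt{d\l}$, and let $\sqrt{d\xi_0}$ be the value at $\infty^{(k)}$. Row $k$ is $y_\sigma$ for $\sigma=S(\cdot,\infty^{(k)})/(i\sqrt{d\xi_0})\in V$. By (E1), the function $\sigma/\sqrt{d\l}=\xi S/(\sqrt{d\xi}\sqrt{d\xi_0})$ equals $\delta_{jk}$ at $\infty^{(j)}$. The rest of the proof is unchanged. $\Box$

\medskip
Now let $\L$ move in its Hurwitz space. That is, vary the distinct points $\l_m$, keep the ramification fixed, and carry all contours along. As is standard, $\B$, $U$ and $E$ depend holomorphically on $\{\l_m\}$.

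\begin{theorem}\label{thschl}
If $\pb,\qb$ are constant, the residues $A_m$ of $\Psi_\l\Psi^{-1}$ satisfy the Schlesinger system (\ref{schl}) wherever $\Th(0)\ne0$.
\end{theorem}
{\it Proof.} The intersection indices in (\ref{M}) do not change, so the $M_m$ are constant. The matrix $\Psi$ is holomorphic in $\{\l_m\}$. These are the hypotheses under which (\ref{schl}) was derived. $\Box$

\section{The $\tau$-function and the Malgrange divisor}\label{sectau}

We work on the universal cover of the space of distinct points $\{\l_m\}$, with constant $\pb,\qb$ such that $\Th(0)\not\equiv0$. For nearby unramified points $P,Q$ over finite $\l,\mu$, property (E1) lets us write
\begin{equation}\label{R}
\frac{\l-\mu}{E(P,Q)\sqrt{d\l}\sqrt{d\mu}}=1+R(Q)(\l-\mu)^2+O((\l-\mu)^3)\;.
\end{equation}
By (\ref{prime}) the function $R$ is single-valued. It does not involve $\pb,\qb$.

\begin{theorem}\label{thtau}
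We have $\tau=f\,\Th(0)$, where $f(\{\l_m\})$ is holomorphic, nowhere zero and independent of $\pb,\qb$. It is determined up to a constant factor by
\begin{equation}\label{f}
\p_m\ln f=\res_{\l=\l_m}\sum_{j=1}^NR(\l^{(j)})\;.
\end{equation}
\end{theorem}
{\it Proof.} We read off $\tr A^2$ from the expansion of $\Psi(\mu)^{-1}\Psi(\l)$ on the diagonal. This device is familiar from the field-theoretic treatment of isomonodromy; see \cite{GIL}.

Changing $\l_0$ only conjugates $A$, so take $\l_0$ finite. For $\mu$ near $\l_0$, formula (\ref{psi}) with $\mu$ in place of $\l_0$ has admissible rows and equals $I$ at $\l=\mu$. By (\ref{span}) it equals $\Psi(\mu)^{-1}\Psi(\l)$. Since $\Psi_{\l\l}=(A_\l+A^2)\Psi$ and $\tr A=0$, its trace is
\[
N+\tfrac12(\l-\mu)^2\tr A(\mu)^2+O((\l-\mu)^3)\;.
\]
Now expand the diagonal entries of (\ref{psi}) using (\ref{R}). Write $u_s=dU_s/d\l$, and let subscripts of $\Th$ denote $z$-derivatives. The second-order terms give
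\[
\tfrac12\tr A(\l)^2=\sum_{j=1}^N\Big[\sum_{r,s}\frac{\Th_{rs}(0)}{2\Th(0)}u_ru_s+\sum_s\frac{\Th_s(0)}{2\Th(0)}\frac{du_s}{d\l}+R\Big](\l^{(j)})\;.
\]
Both sides are single-valued, so this holds on all of $X\setminus\{\infty\}$. The middle term, summed over $j$, is the derivative of a single-valued function and has no residue.

For the first term we use the heat equation and Rauch's formula:
\[
\p_m\Th(0)=\frac1{4\pi i}\sum_{r,s}\Th_{rs}(0)\,\p_m\B_{rs}\;,\qquad
\p_m\B_{rs}=2\pi i\res_{\l=\l_m}\sum_j(u_ru_s)(\l^{(j)})\;.
\]
The heat equation follows from the series for $\Th$. Here is the usual proof of Rauch's formula, valid for any ramification. Let $v=\p_mU_r$, taken at fixed $\l$. Over $\l_m$ the function $U_r$ is holomorphic in $(\l-\l_m)^{1/e}$ and the parameters, so $v+u_r$ is holomorphic there. Elsewhere $v$ itself is holomorphic. Its increments are $0$ along $a_s$ and $\p_m\B_{rs}$ along $b_s$. Hence the integral of $v\,dU_s$ around the polygon is $-\p_m\B_{rs}$. By the residue theorem it also equals $-2\pi i\res_{\l=\l_m}\sum_j(u_ru_s)(\l^{(j)})$.

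So the first term has residue $\p_m\ln\Th(0)$, and (\ref{taudef}) gives (\ref{f}) for $f=\tau/\Th(0)$. The right sides of (\ref{f}) are everywhere holomorphic and do not involve $\pb,\qb$. They are compatible near every point, since we can choose $\pb,\qb$ with $\Th(0)\ne0$ there. Thus $\ln f$ is holomorphic everywhere. $\Box$

\medskip
In general, the factor $f$ is studied in \cite{KoKo}. For two sheets, (\ref{f}) can be integrated by hand, and we recover the formula of \cite{KK} quoted in \cite{K1}.

\begin{corollary}
For the curve $w^2=\prod_{m=1}^{2g+2}(\l-\l_m)$, with $\mathcal{A}_{sk}=\oint_{a_s}\l^{k-1}d\l/w$,
\[
\tau=(\det\mathcal{A})^{-1/2}\prod_{j<k}(\l_j-\l_k)^{-1/8}\;\Th(0)\;.
\]
\end{corollary}
{\it Proof.} In the parameter $x=\sqrt{\l-\l_m}$ write $(x-x')/(E\sqrt{dx}\sqrt{dx'})=1+\kappa(x,x')(x-x')^2$, and put $\kappa_0=\kappa(0,0)$. Then $R=1/(32x^4)+\kappa(x,x)/(4x^2)$, so $\p_m\ln f=\kappa_0/2$.

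By (E1) and (E2), the differential $d_P\,\p_{x'}\ln E|_{x'=0}$ has zero $a$-periods and a single pole, where it equals $(x^{-2}+2\kappa_0+O(x))\,dx$. It is therefore proportional to $\big((\l-\l_m)^{-1}-\Pi(\l)\big)d\l/w$, where $\Pi$ is the polynomial of degree less than $g$ that cancels the $a$-periods. Expanding at $x=0$ gives
\[
2\kappa_0=-\Pi(\l_m)-\frac12\sum_{k\ne m}\frac1{\l_m-\l_k}\;.
\]
Since $\p_m(1/w)=1/(2(\l-\l_m)w)$, the matrix $2\mathcal{A}^{-1}\p_m\mathcal{A}$ represents the map
\[
F\mapsto\frac{F(\l)-F(\l_m)}{\l-\l_m}+F(\l_m)\Pi(\l)
\]
on polynomials of degree less than $g$. The first summand is nilpotent, so the trace is $\Pi(\l_m)$. Hence $\p_m\ln f=-\frac12\p_m\ln\det\mathcal{A}-\frac18\sum_{k\ne m}(\l_m-\l_k)^{-1}$. $\Box$

\medskip
We end with the Malgrange divisor $(\vartheta)$ of zeros of $\tau$ \cite{Mal}. Here, and only here, we use Riemann's vanishing theorem \cite[Chapter I]{Fay}: $\Th(0)=0$ if and only if there is a non-zero holomorphic twisted spinor.

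\begin{theorem}
The following are equivalent: $\{\l_m\}\in(\vartheta)$; the vector $\B\pb+\qb$ lies on the theta-divisor, that is, $\Th(0)=0$; the RH problem with monodromies (\ref{M}) and exponents (\ref{t}) has no solution.
\end{theorem}
{\it Proof.} The first two conditions are equivalent by Theorem \ref{thtau}. If $\Th(0)\ne0$, we have constructed a solution. If $\Th(0)=0$, take a non-zero holomorphic twisted spinor $\varphi$. Put $\sigma=(\l-\l_0)\varphi$, or $\sigma=\varphi$ if $\l_0=\infty$. Then $\sigma\in V$, and $y_\sigma$ is a non-zero admissible row vanishing at $\l_0$. By (\ref{span}), no solution exists. $\Box$

\medskip
In particular, on $(\vartheta)$ we have $\det\Phi\equiv0$ for all $\mu$ and $D_k$, since otherwise $\Phi(\l_0)^{-1}\Phi$ would be a solution.

\end{document}
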